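\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\numberwithin{example}{section}
\allowdisplaybreaks

\title[Duals by telescoping]{On duals of mock theta functions\\ and telescoping sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mortenson expressed the duals of nine mock theta functions of orders five, seven and ten through partial theta functions, and his duals of second type through Appell--Lerch sums. His proofs draw on ten tabulated Bailey pairs, a ${}_2\psi_2$ transformation, and an expansion theorem for Hecke-type double sums. We prove all of these theorems by telescoping and first order recurrences. The only $q$-series identity we assume is Jacobi's triple product. The argument also covers the three identities for which he had no short proof.
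\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

We take $0<|q|<1$ and keep the notation of \cite{M}. Thus $(x)_\infty=(x;q)_\infty:=\prod_{i\ge0}(1-xq^i)$, and for every integer $n$ we put $(x)_n=(x;q)_n:=(x)_\infty/(xq^n)_\infty$ and $(x,y)_n:=(x)_n(y)_n$. The triple product identity reads
\begin{equation*}
j(x;q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_{r\in\mathbb Z}(-1)^rq^{\binom r2}x^r.
\end{equation*}
We abbreviate $J_{s,M}:=j(q^s;q^M)$, $\overline J_{s,M}:=j(-q^s;q^M)$ and $J_M:=(q^M;q^M)_\infty$. The Appell--Lerch sum and the universal mock theta function are given by
\begin{equation*}
m(x,q,z):=\frac1{j(z;q)}\sum_{r\in\mathbb Z}\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz},\qquad
1+xg(x,q):=\sum_{n\ge0}\frac{q^{n^2}}{(x)_{n+1}(q/x)_n}.
\end{equation*}
Partial theta functions will occur in the pairs
\begin{align*}
T_{s,M}&:=\sum_{k\ge0}(-1)^kq^{M\binom{k+1}2}\big(q^{-sk}+q^{s(k+1)}\big),\\
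\overline T_{s,M}&:=\sum_{k\ge0}q^{M\binom{k+1}2}\big(q^{-sk}-q^{s(k+1)}\big).
\end{align*}

\section{Introduction}

Ramanujan presented his mock theta functions as Eulerian forms, and several of these forms still converge when $q$ is replaced by $q^{-1}$. Mortenson \cite{M} calls the resulting series the \emph{dual}. Reversing the summation index of an Eulerian form produces another series, his \emph{dual of second type}. The main results of \cite{M} evaluate both kinds. Its Theorems 3.1--3.3 give ten identities for duals of mock theta functions of orders five, seven and ten. Its Theorems 4.1--4.4 evaluate four duals of second type, which were later applied to radial limits \cite{M2}.

The two groups are proved there by different means. Each of the ten identities is obtained from the Bailey transform, a ${}_1\phi_1$ summation, and its own Bailey pair, quoted from Slater \cite{S} or Warnaar \cite{W}. Slater's pairs in turn come from the ${}_6\psi_6$ summation. Identities of this kind go back to Rogers \cite{R}, and Hikami \cite{Hi} had treated duals of mock theta functions with Slater's list before \cite{M}. Two of the duals of second type rest on \cite[Entry 3.4.7]{AB}, a consequence of a ${}_2\psi_2$ transformation. The other two are first turned into Hecke-type double sums by Lovejoy's method \cite{L}, and then evaluated by a theorem of Hickerson and Mortenson \cite{HM}.

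Here we prove all seven theorems without any of this. For the duals, we expand a companion of the Eulerian form in powers of a new variable $x$. One telescoping sum determines the coefficients, and a substitution such as $x^r\mapsto q^{r^2}(1+q^r)$ removes $x$ again.

\begin{example}
By telescoping, the power series
\begin{equation*}
V(x)=\sum_{n\ge1}\frac{(-1)_nq^n}{(x,q/x)_n}
\end{equation*}
satisfies $V(x)=-2x-x^2V(qx)$. Hence $V(x)=-2\sum_{k\ge0}(-1)^kq^{k^2}x^{2k+1}$. An induction shows that $x^r\mapsto q^{r^2}(1+q^r)$ sends $1/(x,q/x)_n$ to $(-1)^nq^{\binom n2}/(q^n)_n$. Therefore
\begin{equation*}
\sum_{n\ge1}\frac{(-1)^nq^{\binom{n+1}2}}{(q;q^2)_n}=-\sum_{k\ge0}(-1)^kq^{5k^2+4k+1}(1+q^{2k+1}),
\end{equation*}
which evaluates the dual of the tenth order function $\phi(q)$.
\end{example}

For the duals of second type, telescoping again gives a first order functional equation. We then compare Laurent coefficients.

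Several of the ideas are borrowed. The substitution $x^r\mapsto q^{r^2}$ is the Laplace transform of quantum topology \cite{BBL,GM}. The work closest to our treatment of the duals is Park's. Formula \eqref{eq:I} below is his $-1$-surgery formula \cite[Corollary 1]{P1} in another normalization, and applying it to the trefoils gives the duals of $\chi_0$ and $\mathcal F_0$; see \cite{P2}. Through inversion of the Bailey pair relation, \eqref{eq:I} is also equivalent to the case $a=q$ of \cite[Lemma 2.1]{M}. Our point is that \eqref{eq:I} and two companion formulas prove one another in a single short induction, and that together they reach all ten identities. Comparing functional equations and poles is a classical method \cite{ASD,HM}. The proof of Lemma \ref{lem:bilateral} is in the spirit of the functional equation proofs of the ${}_1\psi_1$ summation, such as \cite{AA}; see \cite{ST} for Appell--Lerch sums as solutions of $q$-difference equations. Finally, the functional equations used in Theorems \ref{thm:637}--\ref{thm:636} are recorded without proof in \cite{M}, where they serve to guess the identities.

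Section \ref{sec:prelim} contains the lemmas. The duals are evaluated in Section \ref{sec:duals}, which needs only Section \ref{sec:formal}, and the duals of second type in Section \ref{sec:second}. Theorems 3.1--3.3 and 4.1--4.4 are numbered as in \cite{M}. The three identities that Mortenson included without proof are \eqref{eq:chi1B}, \eqref{eq:636} and \eqref{eq:639}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two sequences of power series}\label{sec:formal}
For $n\ge0$ put
\begin{equation*}
u_n(x):=\frac1{(x)_{n+1}(q/x)_n}=\frac{(-x)^nq^{-\binom{n+1}2}}{(xq^{-n})_{2n+1}},\qquad
v_n(x):=\frac1{(x,q/x)_n}=\frac{(-x)^nq^{-\binom{n+1}2}}{(xq^{-n})_{2n}}.
\end{equation*}
Cancelling common factors gives
\begin{align}
v_n(x)&=(1-xq^n)u_n(x),& v_n(qx)&=(q^n-x)u_n(x),\label{eq:vu}\\
u_n(x)&=(q^{n+1}-x^{-1})v_{n+1}(qx),& xu_n(x)&=(x-q^{n+1})v_{n+1}(x).\label{eq:uv}
\end{align}
In this subsection and in Section \ref{sec:duals}, $q$ is an indeterminate and $u_n,v_n$ are formal power series in $x$. Both are divisible by $x^n$. Given polynomials $c_n$ in $q^{1/2}$, we may therefore define
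\begin{equation*}
U(x)=\sum_{r\ge0}U_rx^r:=\sum_{n\ge0}c_nu_n(x),\qquad
V(x)=\sum_{r\ge1}V_rx^r:=\sum_{n\ge1}c_nv_n(x).
\end{equation*}

\begin{lemma}\label{lem:gauss}
For any such $c_n$,
\begin{align}
\sum_{n\ge0}c_n\frac{(-1)^nq^{\binom n2}}{(q^{n+1})_n}&=\sum_{r\ge0}U_rq^{r^2}(1-q^{2r+1}),\label{eq:I}\\
\sum_{n\ge0}c_{n+1}\frac{(-1)^{n+1}q^{\binom{n+1}2}}{(q^{n+1})_{n+1}}&=\sum_{r\ge1}V_rq^{r^2}(1+q^r),\label{eq:II}\\
\sum_{n\ge0}c_{n+1}\frac{(-1)^{n+1}q^{\binom n2-1}}{(q^{n+1})_{n+1}}&=\sum_{r\ge1}V_rq^{r^2-r}(1+q^{3r}).\label{eq:III}
\end{align}
\end{lemma}

\begin{proof}
Let $L_k$ be the linear substitution $x^r\mapsto q^{r^2+kr}$. It satisfies
\begin{equation*}
L_k[f(qx)]=L_{k+1}f,\qquad L_k[xf]=q^{k+1}L_{k+2}f.
\end{equation*}
For $r\ge n$, the coefficient of $x^r$ in $u_n$ or $v_n$ is a Laurent polynomial in $q$ whose exponents are at least $-\binom{n+1}2-n(r-n)\ge-\binom{r+1}2$. So all sums below converge as formal series in $q$, and $L_k$ may be applied to $U$ and $V$ term by term.

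Put $\lambda_n:=L_0[(1-x)u_n]$, so that $\lambda_0=1$. Adding the two relations \eqref{eq:vu} and applying $L_0$ gives
\begin{equation}\label{eq:step1}
(L_0+L_1)v_n=(1+q^n)\lambda_n.
\end{equation}
The same relations give $(1-xq^n)v_n(qx)=(q^n-x)v_n(x)$. Under $L_{-1}$ this becomes $(L_0-q^nL_2)v_n=(q^nL_{-1}-L_1)v_n$, so
\begin{equation}\label{eq:step2}
(L_{-1}+L_2)v_n=q^{-n}(1+q^n)\lambda_n.
\end{equation}
Subtracting the two relations \eqref{eq:uv} and applying $L_0$ now gives
\begin{equation*}
\lambda_n=q^{n+1}(L_0+L_1)v_{n+1}-q(L_{-1}+L_2)v_{n+1}
=-q^{-n}(1-q^{2n+1})(1+q^{n+1})\lambda_{n+1}.
\end{equation*}
By induction,
\begin{equation*}
\lambda_n=\frac{(-1)^nq^{\binom n2}}{(q^{n+1})_n},\qquad
(1+q^{n+1})\lambda_{n+1}=\frac{(-1)^{n+1}q^{\binom{n+1}2}}{(q^{n+1})_{n+1}}.
\end{equation*}
To finish, multiply the definition of $\lambda_n$, \eqref{eq:step1} and \eqref{eq:step2} by $c_n$ and sum over $n$.
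\end{proof}

\begin{lemma}\label{lem:UV}
If $c_n=(b)_nq^n$, then
\begin{equation}\label{eq:UV}
V(x)=-x+x(b-x)U(x),\qquad xV(qx)=(1-bx)U(x)-1.
\end{equation}
\end{lemma}

\begin{proof}
Put $w_n:=(b)_{n+1}u_n(x)$ and $w_{-1}:=1-x^{-1}$. For $n\ge0$ we have $w_{n-1}=(b)_n(1-xq^n)(1-q^n/x)u_n(x)$, and hence
\begin{equation*}
w_n-w_{n-1}=c_n(x+x^{-1}-b-q^n)u_n(x).
\end{equation*}
Sum over $n\ge0$, removing $q^nu_n$ by either one of the relations \eqref{eq:vu}. The result is
\begin{equation*}
x^{-1}-1=(x-b)U(x)+x^{-1}\big(1+V(x)\big)=(x^{-1}-b)U(x)-1-V(qx).\qedhere
\end{equation*}
\end{proof}

For $b=0$ the lemma says that $V(x)=-x-x^2-x^3V(qx)$ and $U_r=-V_{r+2}$. Reading off the coefficients, we get
\begin{align}
\sum_{n\ge0}q^nu_n(x)&=\sum_{k\ge0}(-1)^kq^{k(3k+1)/2}\big(x^{3k}-q^{2k+1}x^{3k+2}\big),\label{eq:U7}\\
\sum_{n\ge1}q^nv_n(x)&=-\sum_{k\ge0}(-1)^kq^{k(3k-1)/2}\big(x^{3k+1}+q^kx^{3k+2}\big).\label{eq:V7}
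\end{align}

\subsection{Theta functions and Appell--Lerch sums}
In the rest of this section $q$ is again a complex number, and identities are between meromorphic functions on $\mathbb C^*$. The facts in this subsection are standard (see \cite{HM}); we include their proofs. The product defining $j(x;q)$ shows that its zeros are simple and form the set $q^{\mathbb Z}$, that $j(x;q)/(1-x)\to J_1^3$ as $x\to1$, and that
\begin{gather}
j(qx;q)=j(1/x;q)=-x^{-1}j(x;q),\label{eq:j}\\
j(x^2;q^2)=\frac{J_2}{J_1^2}j(x;q)j(-x;q),\qquad
\frac1{j(-x;q)}=\frac{j(x;q^2)j(qx;q^2)}{J_1J_2\,j(x^2;q^2)},\label{eq:jprod}\\
J_{1,2}=\frac{J_1^2}{J_2},\qquad \overline J_{0,1}=2\overline J_{1,4}=\frac{2J_2^2}{J_1},\qquad
\overline J_{1,2}=\frac{J_2^5}{J_1^2J_4^2}.\label{eq:J}
\end{gather}
If we shift $r$ to $r+1$ in $xm(x,q,z)$ and add $m(qx,q,z)$, the denominators $1-q^rxz$ cancel. Thus
\begin{equation}\label{eq:m}
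m(qx,q,z)+xm(x,q,z)=1.
\end{equation}
Summing $q^{n^2}u_n-xq^{n^2+n}v_{n+1}=q^{n^2}v_n-q^{(n+1)^2}v_{n+1}$ over $n\ge0$ gives
\begin{equation}\label{eq:g2}
g(x,q)=\sum_{n\ge1}\frac{q^{n^2-n}}{(x,q/x)_n}.
\end{equation}
So $g$ has at most simple poles, all in $q^{\mathbb Z}$, and $g(1/x,q)=g(qx,q)$. Since $u_n(1/x)=-xu_n(x)$, the definition of $g$ then yields
\begin{equation}\label{eq:g}
g(qx,q)=-x-x^2-x^3g(x,q).
\end{equation}

\begin{lemma}\label{lem:zero}
Let $h$ be meromorphic on $\mathbb C^*$ with at most simple poles, all in $x_0q^{\mathbb Z}$. Then $h=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $h(qx)=-xh(x)$ and $x_0=-1$;
\item[(ii)] $h(qx)=cx^2h(x)$ for a constant $c\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $H(x):=j(x/x_0;q)h(x)=\sum_rH_rx^r$ is holomorphic on $\mathbb C^*$. In case (i), $H(qx)=-H(x)$, so $(1+q^r)H_r=0$. In case (ii), $H(qx)=-cx_0xH(x)$, so $H_r=(-cx_0)^rq^{-\binom{r+1}2}H_0$, and convergence forces $H_0=0$.
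\end{proof}

A first consequence is that, for $z\notin\pm q^{\mathbb Z}$,
\begin{equation}\label{eq:z}
m(x,q,z)-m(x,q,-1)=-\frac{J_1^3\,j(-z;q)j(-xz;q)}{\overline J_{0,1}\,j(z;q)j(-x;q)j(xz;q)}.
\end{equation}
Indeed, both sides satisfy $h(qx)=-xh(x)$. After multiplication by $1-xz$, both tend to $-z/j(z;q)$ as $x\to1/z$. Their difference thus has poles only in $-q^{\mathbb Z}$, and case (i) applies.

We shall also use the functions
\begin{equation*}
m_\pm(a):=m(a,q,-1)\pm\frac{J_{1,2}^2}{2j(-a;q)}.
\end{equation*}
By \eqref{eq:j} and \eqref{eq:m},
\begin{equation}\label{eq:mpm}
m_\pm(qa)=1-am_\mp(a),\qquad m_\pm(q^2a)=1-qa+qa^2m_\pm(a).
\end{equation}
The residue of $m_-$ at $a=-1$ is $1/\overline J_{0,1}-J_{1,2}^2/(2J_1^3)=0$. By \eqref{eq:mpm}, \emph{the poles of $m_+$ lie in $-q^{2\mathbb Z}$ and those of $m_-$ lie in $-q^{2\mathbb Z+1}$.} All of them are simple.

\subsection{Two more telescoping sums}
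The first is a form of Ramanujan's identity \cite[Entry 3.4.7]{AB}.

\begin{lemma}\label{lem:bilateral}
For $y,z\in\mathbb C^*\setminus q^{\mathbb Z}$,
\begin{equation*}
\sum_{n\in\mathbb Z}(y,z)_nq^n=-z^{-1}(y,z)_\infty\,m(y/z,q,z).
\end{equation*}
The term of index $-n$ on the left equals $q^{n^2}(yz)^{-n}/(q/y,q/z)_n$.
\end{lemma}

\begin{proof}
The last claim is immediate from the definition of $(x)_{-n}$. Put $t_n(z):=1/(yq^n,zq^n)_\infty$ and $S(z):=\sum_{n\in\mathbb Z}q^nt_n(z)$, so that the left side is $(y,z)_\infty S(z)$. We have
\begin{equation*}
t_n(z)-t_{n+1}(z)=zq^nt_n(z)+yq^nt_n(qz).
\end{equation*}
Now $t_n\to1$ as $n\to\infty$ and $t_n\to0$ as $n\to-\infty$, so $zS(z)+yS(qz)=-1$.

The series $S$ converges locally uniformly off $q^{\mathbb Z}$, and each $j(z;q)t_n(z)$ is holomorphic on $\mathbb C^*$. Hence $H(z):=-zj(z;q)S(z)=\sum_rH_rz^r$ is holomorphic on $\mathbb C^*$. By \eqref{eq:j} it satisfies $H(z)-q^{-1}yH(qz)=j(z;q)$. Thus $(1-q^{r-1}y)H_r=(-1)^rq^{\binom r2}$, which says that $H(z)=j(z;q)m(y/z,q,z)$.
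\end{proof}

\begin{lemma}\label{lem:F}
Suppose that $(c,d)_\infty\ne0$, and put
\begin{equation*}
F(s,t):=\sum_{n\ge0}\frac{(s,t)_nq^n}{(c,d)_{n+1}},\qquad W:=\frac{(s,t)_\infty}{(c,d)_\infty}.
\end{equation*}
Then
\begin{equation}\label{eq:F}
(s-c)(s-d)(1-t)F(s,qt)-(t-c)(t-d)(1-s)F(qs,t)=(s-t)(1-W).
\end{equation}
\end{lemma}

\begin{proof}
Comparing coefficients of $y$ and $y^2$ shows that
\begin{multline*}
y\big[(s-c)(s-d)(1-ty)-(t-c)(t-d)(1-sy)\big]\\
=(s-t)\big[(1-cy)(1-dy)-(1-sy)(1-ty)\big].
\end{multline*}
Take $y=q^n$ and multiply by $(s,t)_n/(c,d)_{n+1}$. We find that the $n$th term on the left of \eqref{eq:F} is $(s-t)(w_n-w_{n+1})$, where $w_n=(s,t)_n/(c,d)_n$.
\end{proof}

\section{Duals of mock theta functions}\label{sec:duals}

Both sides of each identity below converge locally uniformly for $|q|<1$, so it is enough to prove it for formal power series in $q$.

The fifth order functions $\chi_0$ and $\chi_1$ have two Eulerian forms each. The four duals, in order, are
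\begin{align}
\sum_{n\ge0}\frac{(-1)^nq^{n(3n-1)/2}}{(q^{n+1})_n}&=2-T_{7,15}-qT_{2,15},\label{eq:chi0A}\\
1+\sum_{n\ge0}\frac{(-1)^{n+1}q^{n(3n+1)/2}}{(q^{n+1})_{n+1}}&=1-T_{7,15}-qT_{2,15},\label{eq:chi0B}\\
\sum_{n\ge0}\frac{(-1)^{n+1}q^{3\binom{n+1}2+1}}{(q^{n+1})_{n+1}}&=-qT_{4,15}-q^2T_{1,15},\label{eq:chi1A}\\
1+\sum_{n\ge0}\frac{(-1)^{n+1}q^{n(3n-1)/2}(1+q^n)}{(q^{n+1})_{n+1}}&=-1-qT_{4,15}-q^2T_{1,15}.\label{eq:chi1B}
\end{align}

\begin{theorem}
The fifth order duals have the values \eqref{eq:chi0A}--\eqref{eq:chi1B}.
\end{theorem}

\begin{proof}
In \eqref{eq:U7} and \eqref{eq:V7} each power of $x$ has a Laurent polynomial in $q$ as coefficient, so we may replace $q$ by $q^{-1}$. This sends $u_n(x)$ to $q^{n^2+n}u_n(x)$ and $v_n(x)$ to $q^{n^2}v_n(qx)$. After replacing $x$ by $x/q$ in the second identity, we have
\begin{align*}
\sum_{n\ge0}q^{n^2}u_n(x)&=\sum_{k\ge0}(-1)^kq^{-k(3k+1)/2}\big(x^{3k}-q^{-2k-1}x^{3k+2}\big),\\
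\sum_{n\ge1}q^{n^2-n+1}v_n(x)&=-\sum_{k\ge0}(-1)^kq^{-k(3k+5)/2}\big(x^{3k+1}+q^{-k-1}x^{3k+2}\big).
\end{align*}
Insert the first into \eqref{eq:I}, and the second into \eqref{eq:III} and \eqref{eq:II}. The left sides become the infinite sums in \eqref{eq:chi0A}--\eqref{eq:chi1A}. The right sides become $\sum_{k\ge0}(-1)^kq^{15\binom{k+1}2}E_k$, with $E_k$ equal respectively to
\begin{gather*}
q^{-8k}-q^{1-2k}-q^{2k+3}+q^{8k+8},\\
-q^{-7k}-q^{2k+3}-q^{1-2k}-q^{7k+7},\\
-q^{1-4k}-q^{2-k}-q^{k+3}-q^{4k+5}.
\end{gather*}
A shift of $k$ gives $T_{8,15}=2-T_{7,15}$, so \eqref{eq:chi0A}--\eqref{eq:chi1A} follow. Since $1+q^n=(1-q^{2n+1})+q^n+q^{2n+1}$, identity \eqref{eq:chi1B} is \eqref{eq:chi0B} plus \eqref{eq:chi1A} minus \eqref{eq:chi0A}.
\end{proof}

The duals of the seventh order functions $\mathcal F_0,\mathcal F_1,\mathcal F_2$ are
\begin{align}
\sum_{n\ge0}\frac{(-1)^nq^{\binom{n+1}2}}{(q^{n+1})_n}&=T_{10,21}-qT_{4,21},\label{eq:F0}\\
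\sum_{n\ge0}\frac{(-1)^{n+1}q^{\binom{n+1}2}}{(q^{n+1})_{n+1}}&=-T_{8,21}-q^2T_{1,21},\label{eq:F1}\\
\sum_{n\ge0}\frac{(-1)^{n+1}q^{\binom{n+2}2}}{(q^{n+1})_{n+1}}&=-qT_{5,21}-q^2T_{2,21}.\label{eq:F2}
\end{align}

\begin{theorem}
The seventh order duals have the values \eqref{eq:F0}--\eqref{eq:F2}.
\end{theorem}

\begin{proof}
With $c_n=q^n$, these are the left sides of \eqref{eq:I}, \eqref{eq:III} and \eqref{eq:II}. By \eqref{eq:U7} and \eqref{eq:V7}, the right sides are $\sum_{k\ge0}(-1)^kq^{21\binom{k+1}2}E_k$, with $E_k$ equal respectively to
\begin{gather*}
q^{-10k}-q^{1-4k}-q^{4k+5}+q^{10k+10},\\
-q^{-8k}-q^{k+3}-q^{2-k}-q^{8k+8},\\
-q^{1-5k}-q^{2-2k}-q^{2k+4}-q^{5k+6}.\qedhere
\end{gather*}
\end{proof}

The duals of the tenth order functions $\phi,\psi,X,\chi$ are
\begin{align}
\sum_{n\ge0}\frac{(-1)^{n+1}q^{\binom{n+2}2}}{(q;q^2)_{n+1}}&=-qT_{1,10},&
\sum_{n\ge0}\frac{(-1)^{n+1}q^{\binom{n+1}2}}{(q;q^2)_{n+1}}&=-T_{3,10},\label{eq:phipsi}\\
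\sum_{n\ge0}\frac{(-1)^nq^{n(n+1)}}{(-q)_{2n}}&=\overline T_{2,5},&
\sum_{n\ge0}\frac{(-1)^nq^{n(n+1)}}{(-q)_{2n+1}}&=\overline T_{1,5}.\label{eq:Xchi}
\end{align}

\begin{theorem}
The tenth order duals have the values \eqref{eq:phipsi} and \eqref{eq:Xchi}.
\end{theorem}

\begin{proof}
For $b=-1$, eliminating $U$ from \eqref{eq:UV} gives $V(x)=-2x-x^2V(qx)$. Thus $V(x)=-2\sum_{k\ge0}(-1)^kq^{k^2}x^{2k+1}$. Since $(-1)_{n+1}/(q^{n+1})_{n+1}=2/(q;q^2)_{n+1}$, formulas \eqref{eq:II} and \eqref{eq:III} are twice the identities \eqref{eq:phipsi}.

Next use Lemmas \ref{lem:gauss} and \ref{lem:UV} in base $q^2$ with $b=q$. Eliminating $V$ from \eqref{eq:UV} and cancelling $1-qx$ gives $U(x)=1+qx+q^3x^2U(q^2x)$. From this and the second equation in \eqref{eq:UV},
\begin{equation*}
U_r=q^{\binom{r+1}2},\qquad V_r=q^{-2r}(U_{r+1}-qU_r)=-q^{\binom{r-1}2}(1-q^r).
\end{equation*}
We also have
\begin{equation*}
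\frac{(q;q^2)_n}{(q^{2n+2};q^2)_n}=\frac1{(-q)_{2n}},\qquad
\frac{(q;q^2)_{n+1}}{(q^{2n+2};q^2)_{n+1}}=\frac1{(-q)_{2n+1}}.
\end{equation*}
So \eqref{eq:I} is the first identity in \eqref{eq:Xchi}, while \eqref{eq:III} reads
\begin{equation*}
\sum_{n\ge0}\frac{(-1)^nq^{n(n+1)}}{(-q)_{2n+1}}=\sum_{r\ge1}q^{5\binom r2+1}\big(q^{-r}-1+q^{5r}-q^{6r}\big).
\end{equation*}
The two middle terms telescope to $-q$, which is the value of the last term at $r=0$. Taking $r=k+1$ in the first term and $r=k$ in the last, we obtain $\overline T_{1,5}$.
\end{proof}

\section{Duals of second type}\label{sec:second}

As in \cite{M}, each series is listed under the entry of \cite{AB} from which it arises. All identities are between meromorphic functions of $a\in\mathbb C^*$. In each proof, $f(a)$ denotes the left side.

\subsection{Entry 6.3.2}
The two evaluations are
\begin{align}
\Big(1+\frac1a\Big)&\sum_{n\ge0}q^{n+1}(-aq,-q/a)_n
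=-1+ag(-a,q)+\frac{j(-a;q)}{J_1}m(a^2,q,-1/a)\label{eq:632a}\\
&=-1+ag(-a,q)+\frac{j(-a;q)}{J_1}m(a^2,q,-1)+\frac{j(a;q)^3j(qa^2;q^2)}{2J_2^2\,j(a^4;q^2)}.\label{eq:632b}
\end{align}

\begin{theorem}
Both \eqref{eq:632a} and \eqref{eq:632b} hold.
\end{theorem}

\begin{proof}
Take $y=-a$ and $z=-1/a$ in Lemma \ref{lem:bilateral}, and divide by $1+a$. The terms with $n\ge1$ give $f(a)$, and those with $n\le0$ give $1-ag(-a,q)$. This is \eqref{eq:632a}. By \eqref{eq:z}, changing the last argument of $m$ to $-1$ produces the extra term
\begin{equation*}
\frac{J_1^3\,j(a;q)^2}{2J_2^2\,j(-a;q)j(-a^2;q)}.
\end{equation*}
Apply \eqref{eq:jprod} to $1/j(-a^2;q)$ and then to $j(a^2;q^2)$ to get \eqref{eq:632b}.
\end{proof}

\subsection{Entry 6.3.4}
The two evaluations are
\begin{align}
\sum_{n\ge0}&q^{2n+1}(-aq,-q/a;q^2)_n
=-qg(-aq,q^2)+\frac{aj(-aq;q^2)}{J_2}m(a^2,q^2,-q/a)\label{eq:634a}\\
&=-qg(-aq,q^2)+\frac{aj(-aq;q^2)}{J_2}m(a^2,q^2,-1)-\frac{aj(aq;q^2)^3j(a^2;q^4)}{2J_4^2\,j(a^4;q^4)}.\label{eq:634b}
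\end{align}

\begin{theorem}
Both \eqref{eq:634a} and \eqref{eq:634b} hold.
\end{theorem}

\begin{proof}
Use Lemma \ref{lem:bilateral} in base $q^2$ with $y=-aq$ and $z=-q/a$, and multiply by $q$. The terms with $n\ge0$ give $f(a)$, and by \eqref{eq:g2} the others give $qg(-aq,q^2)$. This is \eqref{eq:634a}. The extra term from \eqref{eq:z} is now
\begin{equation*}
-\frac{aJ_2^3\,j(aq;q^2)^2}{2J_4^2\,j(-aq;q^2)j(-a^2;q^2)}.
\end{equation*}
Apply \eqref{eq:jprod} to $1/j(-a^2;q^2)$ and then to $j(a^2q^2;q^4)$ to get \eqref{eq:634b}.
\end{proof}

\subsection{Entry 6.3.7}
The evaluation is
\begin{multline}\label{eq:637}
\Big(1+\frac1a\Big)\sum_{n\ge0}\frac{(aq,q/a;q^2)_nq^{2n+1}}{(-q)_{2n+1}}\\
=2m(a,q^2,-1)-\frac{j(aq;q^2)}{\overline J_{1,4}}m(a,q,-1)-\frac{J_1^5\,j(aq;q^2)}{2J_2^4\,j(-a;q)}.
\end{multline}

\begin{theorem}\label{thm:637}
Formula \eqref{eq:637} holds.
\end{theorem}

\begin{proof}
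Use Lemma \ref{lem:F} in base $q^2$ with $(s,t,c,d)=(aq,1/(aq),-1,-q)$, so that $f(a)=2q(1+1/a)F(s,q^2t)$. Multiplied by $2/(s-t)$, equation \eqref{eq:F} reads
\begin{equation*}
f(q^2a)+af(a)=2-2W=2+\frac{1-aq}{aq}\cdot\frac{j(aq;q^2)}{\overline J_{1,4}}.
\end{equation*}
By \eqref{eq:J}, the right side of \eqref{eq:637} is $2m(a,q^2,-1)-j(aq;q^2)m_+(a)/\overline J_{1,4}$. It satisfies the same equation by \eqref{eq:j}, \eqref{eq:m} and \eqref{eq:mpm}. Its poles are simple and lie in $-q^{2\mathbb Z}$. So the difference of the two sides vanishes by Lemma \ref{lem:zero}(i) in base $q^2$.
\end{proof}

\subsection{Entry 6.3.11}
The evaluation is
\begin{multline}\label{eq:6311}
\Big(1+\frac1a\Big)\sum_{n\ge0}\frac{(-aq,-q/a)_nq^{n+1}}{(q;q^2)_{n+1}}\\
=-m(a,q,-1)+\frac{j(-a;q)}{J_{1,2}}m(a^2,q^2,-1)-\frac{aJ_4^3\,j(a;q)j(qa^2;q^2)}{J_2^3\,j(a^4;q^4)}.
\end{multline}

\begin{theorem}
Formula \eqref{eq:6311} holds.
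\end{theorem}

\begin{proof}
Use Lemma \ref{lem:F} with $(s,t,c,d)=(-aq,-1/a,\sqrt q,-\sqrt q)$, so that $f(a)=q(1+1/a)F(s,qt)$. Divided by $t-s$, equation \eqref{eq:F} reads
\begin{equation*}
f(qa)+af(a)=-1+W,\qquad W=\frac{j(-a;q)}{aJ_{1,2}}.
\end{equation*}
By \eqref{eq:j} and \eqref{eq:m}, the operation $R(a)\mapsto R(qa)+aR(a)$ sends the three terms on the right of \eqref{eq:6311} to $-1$, $W$ and $0$. So the difference $h$ of the two sides satisfies $h(qa)=-ah(a)$. Its poles are simple and lie in $-q^{\mathbb Z}$ or $\pm iq^{\mathbb Z}$.

Let $\epsilon=\pm i$. As $a\to\epsilon$, the right side of \eqref{eq:6311}, multiplied by $1+a^2$, tends to
\begin{equation*}
\frac{j(-\epsilon;q)}{J_{1,2}\overline J_{0,2}}-\frac{\epsilon j(\epsilon;q)\overline J_{1,2}}{2J_2^3}.
\end{equation*}
This is zero, because $j(-\epsilon;q)=j(1/\epsilon;q)=\epsilon j(\epsilon;q)$, and $J_{1,2}\overline J_{0,2}\overline J_{1,2}=2J_2^3$ by \eqref{eq:J}. Hence $h$ has poles only in $-q^{\mathbb Z}$, and Lemma \ref{lem:zero}(i) gives $h=0$.
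\end{proof}

\subsection{Entries 6.3.6 and 6.3.9}
Written in terms of $m_\pm$, the two evaluations left unproved in \cite{M} are
\begin{align}
\Big(1+\frac1a\Big)\sum_{n\ge0}\frac{q^{2n+1}(-aq,-q/a;q^2)_n}{(q;q^2)_{n+1}}
&=-m_+(a)+\frac{j(-aq;q^2)}{J_1}\big(1-ag(-a,q^2)\big),\label{eq:636}\\
\Big(1+\frac1a\Big)\sum_{n\ge0}\frac{q^{2n+2}(-aq^2,-q^2/a;q^2)_n}{(q;q^2)_{n+1}}
&=-m_-(a)+\frac{qj(-a;q^2)}{aJ_1}g(-aq,q^2).\label{eq:639}
\end{align}
In \cite{M} the theta quotient in \eqref{eq:639} appears as $J_{1,2}j(a;q)/(2j(a^2;q^2))$, which agrees with ours by \eqref{eq:jprod}.

\begin{theorem}\label{thm:636}
Both \eqref{eq:636} and \eqref{eq:639} hold.
\end{theorem}

\begin{proof}
Use Lemma \ref{lem:F} in base $q^2$ with $(c,d)=(q,0)$. For the two identities take, respectively,
\begin{align*}
(s,t)&=\Big(-aq,-\frac1{aq}\Big),& f(a)&=q\Big(1+\frac1a\Big)F(s,q^2t),& W&=\frac{(1+aq)j(-aq;q^2)}{aqJ_1},\\
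(s,t)&=\Big(-aq^2,-\frac1a\Big),& f(a)&=q^2\Big(1+\frac1a\Big)F(s,q^2t),& W&=\frac{j(-a;q^2)}{aJ_1}.
\end{align*}
In both cases \eqref{eq:F}, multiplied by $(1-aq)/(t-s)$, reads
\begin{equation*}
f(q^2a)-qa^2f(a)=-(1-aq)+(1-aq)W.
\end{equation*}
The operation $R(a)\mapsto R(q^2a)-qa^2R(a)$ sends $-m_\pm$ to $-(1-aq)$ by \eqref{eq:mpm}. It sends the term containing $g$ to $(1-aq)W$ by \eqref{eq:j} and \eqref{eq:g}. The poles of the right side are simple; they lie in $-q^{2\mathbb Z}$ for \eqref{eq:636} and in $-q^{2\mathbb Z+1}$ for \eqref{eq:639}. Now apply Lemma \ref{lem:zero}(ii) in base $q^2$ to the difference of the two sides.
\end{proof}

\section{Concluding remarks}

Up to a change of variables, \eqref{eq:U7} and \eqref{eq:V7} are Ramanujan's Entries 6.3.2 and 6.3.4 of \cite{AB} with their mixed terms deleted. Entry 6.3.9 plays the same role for the series $U$ behind $X$ and $\chi$. The deletion would be false for analytic functions, but it is exact for power series in $x$. The substitution $q\mapsto q^{-1}$ is exact there too, which is why one expansion gives both the fifth and the seventh order duals. We have not addressed the closing question of \cite{M}, which asks for finite identities that prove a mock theta identity and its dual at the same time.

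\begin{thebibliography}{BBL}

\bibitem[AA]{AA} G. E. Andrews and R. Askey, \emph{A simple proof of Ramanujan's summation of the ${}_1\psi_1$}, Aequationes Math. \textbf{18} (1978), 333--337.

\bibitem[AB]{AB} G. E. Andrews and B. C. Berndt, \emph{Ramanujan's Lost Notebook, Part II}, Springer, New York, 2009.

\bibitem[ASD]{ASD} A. O. L. Atkin and P. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

\bibitem[BBL]{BBL} A. Beliakova, C. Blanchet and T. T. Q. L\^e, \emph{Unified quantum invariants and their refinements for homology $3$-spheres with $2$-torsion}, Fund. Math. \textbf{201} (2008), 217--239.

\bibitem[GM]{GM} S. Gukov and C. Manolescu, \emph{A two-variable series for knot complements}, arXiv:1904.06057.

\bibitem[HM]{HM} D. R. Hickerson and E. T. Mortenson, \emph{Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I}, Proc. London Math. Soc. (3) \textbf{109} (2014), 382--422.

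\bibitem[Hi]{Hi} K. Hikami, \emph{Mock (false) theta functions as quantum invariants}, arXiv:math-ph/0506073.

\bibitem[L]{L} J. Lovejoy, \emph{Ramanujan-type partial theta identities and conjugate Bailey pairs}, Ramanujan J. \textbf{29} (2012), 51--67.

\bibitem[M]{M} E. T. Mortenson, \emph{On the dual nature of partial theta functions and Appell--Lerch sums}, Adv. Math. \textbf{264} (2014), 236--260; arXiv:1208.6316.

\bibitem[M2]{M2} E. T. Mortenson, \emph{Ramanujan's radial limits and mixed mock modular bilateral $q$-hypergeometric series}, arXiv:1309.4162.

\bibitem[P1]{P1} S. Park, \emph{Inverted state sums, inverted Habiro series, and indefinite theta functions}, arXiv:2106.03942.

\bibitem[P2]{P2} S. Park, \emph{Skeins, $q$-series, and modularity}, arXiv:2601.18042.

\bibitem[R]{R} L. J. Rogers, \emph{On two theorems of combinatory analysis and some allied identities}, Proc. London Math. Soc. (2) \textbf{16} (1917), 315--336.

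\bibitem[ST]{ST} G. Shibukawa and S. Tsuchimi, \emph{A generalization of Zwegers' $\mu$-function according to the $q$-Hermite--Weber difference equation}, arXiv:2206.15137.

\bibitem[S]{S} L. J. Slater, \emph{A new proof of Rogers's transformations of infinite series}, Proc. London Math. Soc. (2) \textbf{53} (1951), 460--475.

\bibitem[W]{W} S. O. Warnaar, \emph{Partial theta functions. I. Beyond the lost notebook}, Proc. London Math. Soc. (3) \textbf{87} (2003), 363--395.

\end{thebibliography}

\end{document}
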